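# Paging with Few Memory Types Has a Polynomial Competitive Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cache has $k$ slots, each built from one of $\ell$ types of memory, and the cost of writing a page into a slot depends on the slot's type. In 1994, Fiat and Ricklin gave a randomized $\tilde O(k^3)$-competitive algorithm for two types. For three or more types, the best bound independent of the costs has remained exponential in $k$. We determine the competitive ratio for every fixed number of types. The randomized ratio is $\Theta(k\log k)$ for $\ell=2$ and $\Theta(k^{\ell-1})$ for $\ell\ge3$, and the deterministic ratio is $\exp(\Theta(k^{\ell-1}))$ for $\ell\ge2$. Our algorithms build on the explore-and-exploit phases that Bijoy, Mondal, and Chiplunkar devised for weighted $k$-server. We iterate the exploration, so that one level of recursion handles an entire type, and we certify the cost of each phase by a short subsequence of its requests. We also show that the randomized ratio becomes $\Theta(\log\ell)$ when the algorithm has $2\ell$ times as many slots of each type as the adversary.

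## 1 Introduction

In the $k$-server problem [MMS90], an online algorithm must cover each requested point of a metric space with one of $k$ mobile servers, and it pays for the distance they travel. Its *competitive ratio* compares this cost with that of an optimal offline solution. A randomized algorithm is judged by its expected cost against an *oblivious adversary*, who fixes the requests in advance. On a uniform metric the problem is paging: points are pages, and servers are cache slots. The ratio of paging is $k$ for deterministic algorithms [ST85] and $\Theta(\log k)$ for randomized ones [FKL+91].

In the *weighted* $k$-server problem, the distance travelled by a server is multiplied by its weight, and one seeks bounds that do not depend on the weights. Such bounds were recently obtained on arbitrary metrics [FZ26, Gen26a, Gen26b]. When all $k$ weights may differ, the bounds are necessarily large even on uniform metrics. There the deterministic ratio is doubly exponential in $k$ [FR94, BEK17], and the randomized ratio is $\Omega(2^k)$ [AC21]. Bijoy, Mondal, and Chiplunkar [BMC25] gave a randomized $\exp(O(k^2))$-competitive algorithm, and Hwang [Hwa26] improved the ratio to $20^k$.

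### Paging with few memory types

A real cache has many slots but only a few kinds of memory. Let $R(k,\ell)$ and $R_{\det}(k,\ell)$ be the worst randomized and deterministic competitive ratios over all uniform metrics and all systems of at most $k$ servers with at most $\ell$ distinct weights. How do they grow with $k$ when $\ell$ is small?

The question goes back to Fiat and Ricklin [FR94], who proved $R(k,2)=\tilde O(k^3)$ and $R_{\det}(k,2)\le k^{O(k)}$. Epstein, Imreh, and van Stee [EIS03] studied two types as a function of the ratio of the weights. For $\ell$ types with $k_1,\dots,k_\ell$ servers, Bansal, Eliáš, and Koumoutsos [BEK17] proved the deterministic bound $\exp(O(\ell k^3\prod_j(k_j+1)))$, which is $\exp(O(k^{\ell+3}))$ for fixed $\ell$. To our knowledge, already for three types, the published bounds on the randomized ratio are the $\Omega(\log k)$ inherited from paging and the $20^k$ that holds for arbitrary weights. We close these gaps.

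**Theorem 1.** *$R(k,2)=\Theta(k\log k)$. Moreover, there is an absolute constant $C$ such that, for all $3\le\ell\le k$,*
$$\left(\frac{k}{64\ell}\right)^{\ell-1}\le R(k,\ell)\le\left(\frac{Ck}{\ell}\right)^{\ell-1}.$$

Thus, for $\ell=1,2,3,4,\dots$, the randomized ratio has order $\log k,\ k\log k,\ k^2,\ k^3,\dots$. The same constructions settle the deterministic case.

**Theorem 2.** *There is an absolute constant $C$ such that, for all $2\le\ell\le k$,*
$$\left(\frac{k}{16\ell}\right)^{\ell-1}\le\log R_{\det}(k,\ell)\le\left(\frac{Ck}{\ell}\right)^{\ell-1}.$$

### Resource augmentation

Gupta, Kumar, and Panigrahi [GKP23] allowed the algorithm more servers than the adversary. With $O(\ell)$ times as many servers of each weight, they obtained an efficient constant-factor approximation offline. With $2\ell$ times as many, they obtained an $O(\ell^2\log\ell)$-competitive online algorithm. Their work leaves open whether a constant ratio is also attainable online. We show that it is not, and we find the right order.

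**Theorem 3.** *Let $\ell\ge3$. With $2\ell$ times as many servers of each weight as the adversary, there is a randomized $O(\log\ell)$-competitive algorithm. Conversely, for every $\alpha\ge1$ there is an instance with $\ell$ weights on which every randomized algorithm with $\alpha$ times as many servers of each weight has ratio at least $\frac18\log(\ell-1)$.*

### Our techniques

Our starting point is the phase structure of [BMC25]. A phase there first *explores*: it serves requests recursively with the lighter servers, and extracts a small *critical set* of heavily demanded points. If the adversary's next heavier server avoids this set, then the exploration was expensive for the adversary too. The phase then *exploits*: it simulates one run for each critical point and follows the runs in random order, as in [FFK+98]. Hwang [Hwa26] replaced the random order by exponential weights, so that the logarithm of the number of runs enters the cost additively. Both analyses spend one level of recursion on each server, and so they are exponential in $k$ even for two weights.

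We spend one level on each weight. A run explores, moves one server of that weight to a critical point, and explores again. Every exploration either costs the adversary a move of that weight or lets some run get one step closer to the adversary's configuration. This is a weighted form of the repair argument that Hwang used for equal weights, with the critical set in the role of a request.

To pass information up the recursion, we replace the demand vectors of [BMC25] by *witnesses*. A witness is a short subsequence of a phase that is expensive by itself. These ideas give the ratio $O(k^{\ell-1}\log k)$ for fixed $\ell$. To remove the logarithm, we construct witnesses for two weights whose length is only $2^{O(k)}$ times the cost they certify. This uses a robust form of Bollobás's set-pairs inequality [Bol65], proved by random colouring as in [Tuz87], together with sleeping experts [FSSW97, KAW12].

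For the lower bounds, the lighter servers are made to simulate a request for *any one point of a large set*. Such set requests were studied in [CV15, Hwa26], and nested constructions like ours appear in [BEK17, AC21, GKP23]. We then confine the heaviest servers to an error-correcting code and reveal a hidden codeword gradually. This last idea is due to Bienkowski, Jeż, and Schmidt [BJS19] and was developed further in [Hwa26], in both cases for generalized $k$-server. We need a version that works over arbitrarily large alphabets.

### Organization of the paper

Section 2 fixes notation. Section 3 defines phases, Section 4 bounds their optimum cost, and Section 5 serves them online. Section 6 gives the shorter witnesses. Sections 7 and 8 prove the upper and lower bounds of Theorem 1. Appendix A contains two deferred proofs, and Appendices B and C prove Theorems 2 and 3.

## 2 Preliminaries

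Let $U$ be the set of points, any two of which are at distance $1$. *Class* $j$ consists of $k_j\ge1$ servers of weight $w_j$, where $0<w_1<\dots<w_\ell$ and $\sum_jk_j\le k$. An algorithm is $c$-competitive if its expected cost is at most $c$ times the optimum plus a constant independent of the requests. The constants hidden in $O(\cdot)$ below are absolute, and $\log$ has base $2$.

For the upper bounds, we scale so that $w_1=1$, round every weight up to a power of two, and merge classes of equal weight. This loses a factor of at most $2$ and does not increase the number of classes. Define
$$D_j=\sum_{i\le j}k_iw_i,\qquad \kappa_j=D_j/w_j .$$
Any change of configuration of classes $1,\dots,j$ costs at most $D_j$. Since consecutive weights differ by a factor of at least $2$,
$$k_j\le\kappa_j\le k\qquad\text{and}\qquad\sum_j\kappa_j\le2k. \tag{1}$$

We sometimes let an algorithm move between requests. Such moves can be merged with the move for the next request at no extra cost.

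For a request sequence $\sigma$ and a set or tuple $Y$ of points, $\sigma-Y$ is obtained by deleting all requests to points of $Y$. Let $\mathrm{OPT}_j(\sigma)$ be the minimum cost of serving $\sigma$ with classes $1,\dots,j$ alone, from a freely chosen initial configuration.

**Observation 4.** *We have $\mathrm{OPT}_j(\sigma\sigma')\ge \mathrm{OPT}_j(\sigma)+\mathrm{OPT}_j(\sigma')$. Deleting one request does not increase $\mathrm{OPT}_j$, and decreases it by at most $2$.*

The last statement holds because a server of weight $1$ can visit the deleted request and return.

## 3 Phases, Witnesses and Multiphases

Our induction on the number of classes maintains the following object.

**Definition 5.** A *$j$-scheme* specifies a set of non-empty request sequences, called *phases*, none of which is a proper prefix of another. A sequence with no phase as a prefix is an *incomplete phase*. The scheme also specifies a randomized online algorithm that uses only classes $1,\dots,j$, called its *strategy*. The scheme has *parameters* $(u,c,N)$ if the following hold.

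1. From any initial configuration, the strategy serves any phase or incomplete phase at expected cost at most $cu$.
2. Every phase has a designated subsequence $\omega$, its *witness*, with $|\omega|\le Nu$ and $\mathrm{OPT}_j(\omega)\ge u$.

Every request sequence splits uniquely, and online, into phases followed by an incomplete phase. The splitting does not depend on any random choices. If there are $n$ phases, then restarting the strategy after each one costs at most $(n+1)cu$, while $\mathrm{OPT}_j\ge nu$ by Observation 4. This gives the next observation.

**Observation 6.** *An $\ell$-scheme with parameters $(u,c,N)$ yields a $c$-competitive algorithm.*

A *basic phase* is a sequence that ends at the first request to its $(k_1+1)$-st distinct point. The first requests to these points form a witness. To serve the phase, send a different server of class 1 to each of the first $k_1$ points, and any server to the last. This costs at most $k_1+1$.

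**Observation 7.** *Basic phases form a $1$-scheme with a deterministic strategy and parameters $(1,2k,2k)$.*

Now fix a $(j-1)$-scheme with parameters $(u,c,N)$, and call its phases *lower phases*. Let $q=\lceil2w_j/u\rceil$, so that $2w_j\le qu\le2w_j+u$.

**Definition 8.** For $X\in U^{k_j}$, an *$X$-multiphase* is a sequence $\sigma$ that ends as soon as $\sigma-X$ consists of $q$ lower phases. Its *witness* $\tau$ is the concatenation of their witnesses. Its *critical set* $S$ consists of the points that occur more than $qu/(4k_j)$ times in $\tau$, listed in order of first occurrence.

With class $j$ resting on $X$, the lower strategy serves an $X$-multiphase, or any prefix of one, at expected cost at most $qcu$. The same bound holds if the requests end before the multiphase does. The next lemma says that class $j$ can make a multiphase cheap only by occupying a critical point.

**Lemma 9.** *The critical set $S$ contains no point of $X$, and $|S|\le4k_jN$. If $Y\in U^{k_j}$ contains no point of $S$, then $\mathrm{OPT}_{j-1}(\tau-Y)\ge w_j$.*

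*Proof.* The first two statements hold because $\tau$ is a subsequence of $\sigma-X$ of length at most $qNu$. By Observation 4, $\mathrm{OPT}_{j-1}(\tau)\ge qu$. The points of $Y$ account for at most $qu/4$ requests of $\tau$. Deleting them leaves an optimum of at least $qu/2\ge w_j$. ∎

An *instruction* is either "stay" or a pair $(a,i)$ of positive integers with $a\le k_j$ and $i\le4k_jN$. The pair means: move the $a$-th server of class $j$ to the $i$-th critical point of the multiphase that has just ended, if there is such a point. The number $B$ of instructions is at most $5k^2N$.

**Definition 10.** Let $L=3k_j$. A *plan* is a sequence of $L$ instructions. The *run* of a plan is the following virtual algorithm.

- It starts with all its servers at a fixed point $o\in U$.
- It repeatedly serves an $X$-multiphase with the lower strategy, where $X$ is the current position of its class $j$.
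- After each multiphase, it executes the next instruction of the plan. Once the plan is exhausted, class $j$ stays.

All $B^L$ runs read the same requests. A *phase* of the new scheme ends as soon as every run has completed $L$ multiphases. Its *witness* consists of all requests that belong to the witness of one of the first $L$ multiphases of some run.

The positions of class $j$ in a run depend only on the plan and the requests. Hence the phases and their witnesses depend only on the requests.

## 4 The Optimum Cost of a Witness

**Lemma 11.** *The witness $\omega$ of every phase in Definition 10 satisfies $\mathrm{OPT}_j(\omega)\ge k_jw_j$.*

*Proof.* Let $\mathcal C$ be a solution to $\omega$ of cost $V$. We regard it as standing still at the requests of the phase that are outside $\omega$. Let $Y$ denote the current position of its class $j$.

We choose a plan one instruction at a time. This is legitimate because the $d$-th multiphase of a run depends only on the first $d-1$ instructions. Let $X$ denote the current position of class $j$ in the run, and let $\Phi$ be the number of indices $a$ with $X_a\ne Y_a$.

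Consider one of the first $L$ multiphases, with witness $\tau$ and critical set $S$. If $\mathcal C$ pays at least $w_j$ during it, choose "stay". This happens at most $V/w_j$ times.

Otherwise $Y$ is constant during the multiphase. Since $\tau$ is a subsequence of $\omega$, the lighter classes of $\mathcal C$ serve $\tau-Y$ at cost less than $w_j$. By Lemma 9, some $Y_a$ lies in $S$, and therefore $Y_a\ne X_a$. Choose the instruction that moves server $a$ to $Y_a$. We call this a *repair*. It decreases $\Phi$ by one.

Initially $\Phi\le k_j$, and $\Phi$ increases by at most one for each move of a class $j$ server in $\mathcal C$. So there are at most $k_j+V/w_j$ repairs. Hence $3k_j=L\le k_j+2V/w_j$, which gives $V\ge k_jw_j$. ∎

## 5 Recursive Construction of Schemes

We follow the runs using exponential weights. The next lemma is a standard tool [BB00, GVW10], and a version of it is used in [Hwa26]. We prove the form we need in Appendix A.

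**Lemma 12.** *Let $\pi$ be a distribution on a finite set of randomized online algorithms that use classes $1,\dots,j$, each with a specified initial configuration. Let $\lambda_e(t)$ be the expected cost of algorithm $e$ on the first $t$ requests. Fix $D\ge D_j$, and define*
$$Z_t=\sum_e\pi_e\exp(-\lambda_e(t)/D).$$
*There is a randomized online algorithm that, from any initial configuration and for every $t\ge1$, serves the first $t$ requests at expected cost at most $3D\,(1+\ln(1/Z_{t-1}))$.*

**Lemma 13.** *Suppose there is a $(j-1)$-scheme with parameters $(u,c,N)$, where $u\le D_j$ and $N\ge2k$. Then there is a $j$-scheme with parameters $(u',c',N')$, where $N'\ge2k$ and*
$$u'=k_jw_j,\qquad c'=O\big((1+u/w_j)\,c+\kappa_j\ln N\big),\qquad \ln N'=O(\kappa_j\ln N).$$

*Proof.* We use the phases and witnesses of Definition 10. Note that $\ln B=O(\ln N)$ and $u/w_j\le\kappa_j\le k$.

Lemma 11 gives the required bound on the optimum cost of a witness. The length of a witness is at most $B^L\cdot L\cdot qNu\le3B^LN(k+2)\cdot u'$. So we may take $N'=3B^LN(k+2)$, whose logarithm is $O(k_j\ln N)$.

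The strategy applies Lemma 12 to the runs, with $\pi$ uniform and $D=D_j$. Consider a phase or an incomplete phase with $t\ge1$ requests. After $t-1$ requests, some run $e$ has not yet completed $L$ multiphases. Therefore $\lambda_e(t-1)\le L(qcu+w_j)$. Since $Z_{t-1}\ge B^{-L}\exp(-\lambda_e(t-1)/D_j)$, the expected cost of the strategy is at most
$$3D_j+3D_jL\ln B+3L(qcu+w_j).$$
Dividing by $u'=k_jw_j$, we get
$$c'\le3\kappa_j+9\kappa_j\ln B+9c\,(2+u/w_j)+9,$$
as required. ∎

Since $u'\le D_j\le D_{j+1}$, the lemma can be applied repeatedly. We record two consequences. The first uses Observation 7, and the second uses $1+u/w_j\le2\kappa_j$.

**Corollary 14.** *There is a $2$-scheme with $u=k_2w_2$ in which both $c$ and $\ln N$ are $O(k\log k)$. Every application of Lemma 13 multiplies $\max(c,\ln N)$ by $O(\kappa_j)$.*

## 6 Shorter Witnesses for Two Classes

Corollary 14 already gives $R(k,\ell)=O(k^{\ell-1}\log k)$ for fixed $\ell$. The logarithm comes from the length of the witnesses of the $2$-scheme. In this section we shorten them, at the price of a larger value of $c$ that the third class will absorb.

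A *window* of a sequence is an interval that contains at least $k_1+1$ distinct points. Let $\varphi(\sigma)$ be the maximum number of disjoint windows in $\sigma$. Class 1 must move in every window, so $\mathrm{OPT}_1(\sigma)\ge\varphi(\sigma)$. The proof of the following lemma is deferred to Appendix A.

**Lemma 15.** *Every sequence $\sigma$ has a subsequence $\hat\sigma$ of length at most $12k2^kw_2$ such that, for every set $Y$ of at most $k_2$ points, $\varphi(\sigma-Y)\ge w_2$ implies $\varphi(\hat\sigma-Y)\ge w_2$.*

This subsequence is only guaranteed to be hard for solutions in which class 2 rests. We therefore cut a phase into $O(\log k)$ periods and shorten each period separately. The strategy must then learn from the periods in which the adversary rests, regardless of what happens in the others.

**Lemma 16.** *Let $h=\lceil\ln(10k^3)\rceil$. There is a $2$-scheme with $u=hw_2$, $c=O(k^2)$, and $N=24k2^k$.*

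*Proof.* We use the multiphases and instructions that Section 3 builds from basic phases. Thus a multiphase has $2w_2$ basic phases, and $B\le10k^3\le e^h$. Put $D=kw_2\ge D_2$. Serving a multiphase, complete or not, and executing one instruction costs at most $2w_2(k_1+1)+w_2\le3D$.

The witness of a multiphase $\sigma$ consists of $2w_2$ disjoint windows. If $Y\in U^{k_2}$ has no critical point, then its points occur at most $w_2/2$ times in this witness. Hence
$$\varphi(\sigma-Y)<w_2\quad\Longrightarrow\quad Y\text{ contains a critical point of }\sigma. \tag{2}$$

*Phases and strategy.* A phase consists of $2h$ *periods*. An *expert* is a pair consisting of a set $A\subseteq\{1,\dots,2h\}$ and a sequence of $k_2+h$ instructions. It is *awake* in the periods of $A$, and it does not see the other periods. While awake it behaves like a run, except that it abandons its incomplete multiphase at the end of each period. Every expert is deterministic and starts with its servers at $o$.

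We maintain a distribution $\mu$ on the experts, initially uniform. Let $\theta=4k+h+12$. In each period we do the following.

1. Apply Lemma 12 to the awake experts, from their current configurations, with $\pi$ equal to $\mu$ conditioned on being awake.
2. End the period after the first request $t$ for which $Z_t\le e^{-\theta}$.
3. For each awake expert $e$, multiply $\mu_e$ by $\exp(-\lambda_e(t)/D)/Z_t$.

Step 3 preserves the total mass of the awake experts, so $\mu$ remains a distribution. The periods depend only on the requests. By Lemma 12, a period, complete or not, has expected cost at most $3D(1+\theta)$. So we may take $c=6k(1+\theta)=O(k^2)$.

*Witnesses.* For a phase with periods $\sigma_1,\dots,\sigma_{2h}$, the witness is $\omega=\hat\sigma_1\cdots\hat\sigma_{2h}$, with each $\hat\sigma_r$ given by Lemma 15. Its length is at most $Nu$.

Suppose that some solution $\mathcal C$ to $\omega$ costs less than $hw_2$. Let $A$ be the set of periods in which $\mathcal C$ pays less than $w_2$, so that $|A|>h$. During a period $r\in A$, class 2 of $\mathcal C$ rests at some position $Y^r$, and
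$$\varphi(\hat\sigma_r-Y^r)\le \mathrm{OPT}_1(\hat\sigma_r-Y^r)<w_2.$$
Lemma 15 gives $\varphi(\sigma_r-Y^r)<w_2$. By (2), every multiphase contained in $\sigma_r$ has a critical point in $Y^r$.

Consider an expert $e$ that is awake exactly in $A$ and executes a repair after each complete multiphase, as in the proof of Lemma 11. Since $\mathcal C$ makes fewer than $h$ moves with class 2, there are fewer than $k_2+h$ repairs. So the instructions do not run out, and such an expert exists. It also starts at most $2h$ multiphases that remain incomplete. Its total cost is therefore at most $3D(k+3h)$.

Initially $\mu_e\ge2^{-2h}e^{-h(k+h)}$. In each period of $A$, the division by $Z_t$ contributes a factor of at least $e^\theta$. At the end of the phase,
$$\ln\mu_e\ge-2h-h(k+h)+\theta h-3(k+3h)=3k(h-1)+h>0.$$
This contradicts $\mu_e\le1$. Hence $\mathrm{OPT}_2(\omega)\ge hw_2$. ∎

## 7 The Online Algorithm

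*Proof of the upper bounds in Theorem 1.* By Observation 6, it suffices to construct an $\ell$-scheme with small $c$. For one class, Observation 7 gives $c=2k$. For two classes, Corollary 14 gives $c=O(k\log k)$. Now let $\ell\ge3$, and let $h$ be as in Lemma 16.

Suppose first that $w_3\ge hw_2$. The scheme of Lemma 16 then has $u\le w_3$. Applying Lemma 13 to it gives a $3$-scheme in which both $c$ and $\ln N$ are $O(k^2)$. We apply Lemma 13 another $\ell-3$ times.

Suppose instead that $w_3<hw_2$. Raise $w_2$ to $w_3$ and merge the two classes, which loses a factor of at most $h$. Start with the $2$-scheme of Corollary 14 for the new instance, and apply Lemma 13 to its remaining $\ell-3$ classes. Note that $h\cdot k\log k=O(k^2)$.

In both cases, by Corollary 14 and (1), the ratio is at most $2^{O(\ell)}k^2$ times a product of $\ell-3$ numbers whose sum is at most $2k$. For $\ell>3$, the AM–GM inequality bounds this product by
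$$\left(\frac{2k}{\ell-3}\right)^{\ell-3}\le e^3\left(\frac{2k}{\ell}\right)^{\ell-3}.$$
Since $k^2\le4^{\ell}(k/\ell)^2$, the ratio is at most $(Ck/\ell)^{\ell-1}$ for an absolute constant $C$.

For $C\ge e$, this expression increases with $\ell\le k$. For large $C$, it therefore also covers instances with fewer than $\ell$ classes. ∎

## 8 The Lower Bound

The lower bounds in Theorem 1 are trivial if $k<4\ell$. Otherwise, choose a power of two $s\ge2$ such that $m=s^2$ satisfies $\ell m\le k<4\ell m$. Every class has $m$ servers, and $w_j=\beta^{j-1}$ for a large integer $\beta$. The construction uses finitely many points.

Define $n_1=m+1$ and $Q_2=2$. Put $n_j=Q_j^m$ for $j\ge2$, and $Q_j=n_{j-1}/m$ for $j\ge3$. For $j\ge2$, these numbers are powers of two. For $j\ge3$, we have $\log m\le m/2\le\frac12\log n_{j-1}$, and so $\log n_j\ge\frac m2\log n_{j-1}$. Hence
$$\log n_j\ge2\,(m/2)^{j-1}\qquad\text{for all }j\ge2. \tag{3}$$

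We first show that classes $1,\dots,j$ can simulate a request for any one of $n_j$ points.

**Lemma 17.** *For each $1\le j<\ell$ there is a number $b_j$, independent of $\beta$, such that every non-empty set $P$ of at most $n_j$ points has a request sequence $\Gamma_j(P)$ with the following properties.*

1. *A solution that starts with no server of a class above $j$ in $P$ pays at least $w_{j+1}$.*
2. *From any configuration with a server of a class above $j$ in $P$, the sequence can be served at cost at most $b_jw_j$ by moving only classes $1,\dots,j$.*

*Proof.* Let $n_0=1$, and let $\Gamma_0(\{p\})$ be the single request $p$. This has both properties, with cost zero in the second. We proceed by induction on $j$.

An *obstruction* is a family $\mathcal F$ of non-empty sets of size at most $n_{j-1}$, made of points of $P$ and auxiliary points outside $P$, such that:

- no $m$ points hit every set of $\mathcal F$;
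- for each $p\in P$, some $m$ points together with $p$ hit every set of $\mathcal F$.

For $j=1$, pad $P$ to $m+1$ points and take all singletons.

For $j\ge2$, take disjoint groups $G_1,\dots,G_m$ of $Q_j$ auxiliary points each. A *word* is an element of $G_1\times\dots\times G_m$. There are $n_j$ words, so we can fix a map $z\mapsto p_z$ from the words onto $P$. Define
$$F_z=\bigcup_a\,(G_a\setminus\{z_a\}),$$
and note that every word other than $z$ hits $F_z$. Let $\mathcal F$ consist of all groups and all sets $F_z\cup\{p_z\}$. Their sizes are at most $m(Q_j-1)+1\le n_{j-1}$. Any $m$ points that hit all groups form a word $z$, and so miss $F_z\cup\{p_z\}$. On the other hand, $z$ together with $p_z$ hits every set. Thus $\mathcal F$ is an obstruction.

A *pass* over $\mathcal F$ is the concatenation of $\Gamma_{j-1}(F)$ over all $F\in\mathcal F$. Take $k$ copies of the obstruction, with pairwise disjoint sets of auxiliary points. The sequence $\Gamma_j(P)$ makes $\beta$ passes over the first copy, then $\beta$ passes over the second, and so on.

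For the first property, we may assume that no server of a class above $j$ moves. There are fewer than $k$ such servers, so they avoid all points of some copy. Consider a pass over that copy. If class $j$ moves, the pass costs at least $w_j$. Otherwise class $j$ misses some set $F$, and $\Gamma_{j-1}(F)$ costs at least $w_j$ by induction. The total is at least $\beta w_j=w_{j+1}$.

For the second property, let the heavier server stand at $p\in P$. At the start of each copy, move class $j$ to $m$ points that together with $p$ hit all its sets. By induction, the total cost is at most $k(m+|\mathcal F|\,b_{j-1})\,w_j$, where $b_0=0$. ∎

From now on, a pass over a family uses the sequences $\Gamma_{\ell-1}(F)$. Call a pass *cheap* if the algorithm pays less than $w_\ell$ during it. Lemma 17 implies the following.

**Observation 18.** *During a cheap pass over $\mathcal F$, class $\ell$ does not move, and it hits every set of $\mathcal F$.*

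**Lemma 19.** *If $Q\ge s$ is a power of two with $sQ\le n_{\ell-1}$, then $R(k,\ell)\ge(m\log Q)/128$.*

*Proof.* Fix a set $E$ of $s$ elements of the field $\mathbb F_Q$. A *codeword* is an array $z\colon E\times E\to\mathbb F_Q$ in which every row and every column agrees with a polynomial of degree less than $s/2$. We need two facts about this product of Reed–Solomon codes.

First, distinct codewords differ in more than $m/4$ entries. Indeed, their difference has a row with more than $s/2$ non-zero entries, and each corresponding column has more than $s/2$ non-zero entries.

Second, by interpolation, any values on a fixed $(s/2)\times(s/2)$ subarray extend to a codeword. We write these values as $T=(m/4)\log Q$ *message bits*.

For each $a\in E\times E$, take a separate group $G_a$ of $Q$ points, identified with $\mathbb F_Q$. Let $\mathcal F_0$ contain all groups. In addition, for each row or column $I$, and each $y\colon I\to\mathbb F_Q$ that agrees with no polynomial of degree less than $s/2$, let it contain $\bigcup_{a\in I}(G_a\setminus\{y_a\})$. Every set has size at most $sQ$, and $m$ points hit all of $\mathcal F_0$ exactly when they form a codeword.

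An *epoch* is generated from independent fair bits $\xi_1,\dots,\xi_T$. Suppose the $t$-th message bit belongs to entry $a$. We obtain $\mathcal F_t$ from $\mathcal F_{t-1}$ by adding the set of points of $G_a$ at which that bit equals $\xi_t$. The epoch has rounds $0,\dots,T$, and round $t$ consists of $m$ passes over $\mathcal F_t$.

The adversary places class $\ell$ on a codeword with message $\xi$, at cost at most $mw_\ell$. Each sequence $\Gamma_{\ell-1}(F)$ then costs it at most $b_{\ell-1}w_\ell/\beta$. The number of these sequences does not depend on $\beta$. So for large $\beta$, the adversary pays at most $2mw_\ell$ per epoch.

Now fix a deterministic online algorithm and $t\ge1$, and condition on the requests up to the end of round $t-1$. If that round has no cheap pass, it costs at least $mw_\ell$. Otherwise, by Observation 18, class $\ell$ occupies a codeword $z$ in its first cheap pass. With probability $1/2$, the $t$-th message bit of $z$ differs from $\xi_t$. In that event, either round $t$ has no cheap pass, or class $\ell$ reaches a different codeword. Either way, the two rounds cost at least $mw_\ell/4$.

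Thus rounds $t-1$ and $t$ together have expected cost at least $mw_\ell/8$. Summing over $t$ counts each round at most twice, so the epoch has expected cost at least $Tmw_\ell/16$. Repeating independent epochs and applying Yao's principle gives $R(k,\ell)\ge T/32$. ∎

*Proof of the lower bounds in Theorem 1.* For $\ell=2$, take $Q=s$. Since $m>k/8$, Lemma 19 gives $R(k,2)=\Omega(k\log k)$.

For $\ell\ge3$, take $Q=n_{\ell-1}/s$. Since $n_{\ell-1}\ge s^2$, we have $Q\ge\sqrt{n_{\ell-1}}\ge s$. By (3), $\log Q\ge(m/2)^{\ell-2}$. Therefore
$$R(k,\ell)\ge\frac{(m/2)^{\ell-1}}{64}\ge\frac1{64}\left(\frac{k}{8\ell}\right)^{\ell-1}\ge\left(\frac{k}{64\ell}\right)^{\ell-1}.\qquad∎$$

## 9 Concluding Remarks and Open Problems

The bounds of Theorem 1 match up to a constant factor for each fixed $\ell$, and up to $2^{O(\ell)}$ in general. When $\ell$ is close to $k$, the lower bounds of [AC21, BEK17] remain the stronger ones. Our bounds also concern the worst division of the servers into classes. It would be interesting to determine the ratio for every vector $(k_1,\dots,k_\ell)$.

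The algorithms of Theorems 1 and 2 simulate at least exponentially many runs. The Unique Games hardness of [GKP23] suggests that a polynomial ratio cannot be achieved in polynomial time, even for two weights.

Finally, the randomized ratio is polynomial in $k$ without augmentation, and independent of $k$ with augmentation $2\ell$. We do not know the least augmentation that removes the dependence on $k$.

## A Deferred Proofs

### A.1 Proof of Lemma 12

Simulate all the given algorithms, and let $\pi^t_e=\pi_e\exp(-\lambda_e(t)/D)/Z_t$. Put $\delta_e=(\lambda_e(t)-\lambda_e(t-1))/D$, which lies in $[0,1]$. These quantities depend only on the requests.

Initially, draw $e$ from $\pi$ and move to its configuration, at cost at most $D$. Serve request $t$ by copying the move of the current algorithm $e$. Then, with probability $1-\exp(-\delta_e)$, draw a new algorithm from $\pi^t$ and move to its configuration.

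Suppose the followed algorithm has distribution $\pi^{t-1}$ before request $t$. A redraw then has probability $1-Z_t/Z_{t-1}$, and afterwards $e$ is followed with probability
$$\pi^{t-1}_e\exp(-\delta_e)+(1-Z_t/Z_{t-1})\,\pi^t_e=\pi^t_e .$$
By induction, the followed algorithm has distribution $\pi^t$ after every request $t$.

Our choices are independent of the random choices of the simulated algorithms. Since $\delta\le2(1-\exp(-\delta))$ on $[0,1]$, step $t$ has expected cost at most
$$D\sum_e\pi^{t-1}_e\big(\delta_e+1-\exp(-\delta_e)\big)\le3D\left(1-\frac{Z_t}{Z_{t-1}}\right)\le3D\ln\frac{Z_{t-1}}{Z_t}.$$
As $Z_0=1$, the first $t-1$ steps cost at most $3D\ln(1/Z_{t-1})$ in total. The initial move costs at most $D$, and the last step costs at most $2D$. ∎

### A.2 Proof of Lemma 15

Let $\tau$ be a shortest subsequence of $\sigma$ that satisfies the stated implication for all $Y$. For each position $i$ of $\tau$, there is a set $Y_i$ of at most $k_2$ points such that $\varphi(\tau-Y_i)\ge w_2$, but this inequality fails once position $i$ is deleted.

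Deleting one request destroys at most one of a family of disjoint windows. Hence $\varphi(\tau-Y_i)=w_2$, and some window $W_i$ of $\tau-Y_i$ is destroyed by the deletion. This window has exactly $k_1+1$ distinct points, and it contains the point $\tau_i$ only at position $i$.

Colour each point red or blue, independently and uniformly. Call $i$ *lucky* if all points of $Y_i$ are red and all points of $W_i$ are blue. These two sets are disjoint, so $i$ is lucky with probability at least $2^{-(k+1)}$.

Fix a colouring with at least one lucky position, and let $\tau'$ be the subsequence of blue requests of $\tau$. For every lucky $i$, the sequence $\tau'$ is a subsequence of $\tau-Y_i$, and $W_i$ is an interval of $\tau'$. In particular, $\varphi(\tau')\le w_2$. Split $\tau'$ into basic phases and a remainder, and cut off the last request of each phase as a separate interval. This partitions $\tau'$ into at most $2w_2+1$ intervals, each with at most $k_1$ distinct points.

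Within such an interval $J$, only the first and last occurrences of a point can be lucky. Indeed, suppose a lucky position $i$ lies between two other occurrences of $\tau_i$ in $J$. Then $W_i$ contains neither of them, so $W_i\subseteq J$. This is impossible, because $W_i$ has $k_1+1$ distinct points.

So every colouring has at most $2k_1(2w_2+1)\le6kw_2$ lucky positions. Taking expectations gives $|\tau|\,2^{-(k+1)}\le6kw_2$, and we set $\hat\sigma=\tau$. ∎

## B Deterministic Algorithms

**Lemma 20.** *There is a $2$-scheme with a deterministic strategy, $u=w_2$, and $c,N=2^{O(k)}$.*

*Proof.* A phase $\sigma$ ends as soon as $\varphi(\sigma-Y)\ge w_2$ for every set $Y$ of at most $k_2$ points. Its witness is the subsequence $\hat\sigma$ of Lemma 15. A solution to $\hat\sigma$ either moves class 2, or keeps it at some $Y$ and pays at least $\varphi(\hat\sigma-Y)$. In both cases it pays at least $w_2$.

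The strategy works in rounds until the phase ends. In round $i$, it picks a set $Y_i$ of at most $k_2$ points with $\varphi(\rho-Y_i)<w_2$, where $\rho$ is the part of the phase seen so far. It covers $Y_i$ with class 2 and serves $w_2$ basic phases of the requests outside $Y_i$. A round costs at most $2kw_2$.

Suppose $n$ rounds are completed, and colour the points as in Appendix A.2. Call a basic phase of round $i\le n$ lucky if its points are blue and those of $Y_i$ are red. This has probability at least $2^{-(k+1)}$.

If the last lucky basic phase lies in round $i$, then the lucky basic phases give disjoint windows of $\sigma-Y_i$. Fewer than $w_2$ of them precede round $i$, by the choice of $Y_i$, and at most $w_2$ lie in it. Taking expectations gives $nw_2\,2^{-(k+1)}\le2w_2$, so $n\le2^{k+2}$. ∎

*Proof of Theorem 2.* For the upper bound, we change the strategy in Lemma 13. It now follows any run that has not completed $L$ multiphases, until that run completes them, and then switches to another such run. The cost is at most $B^L(D_j+L(qcu+w_j))$. So the strategy remains deterministic, and $\ln c'\le\ln c+O(\kappa_j\ln N)$.

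Each step thus multiplies $\max(\ln c,\ln N)$ by $O(\kappa_j)$. Starting from Lemma 20, we obtain an $\ell$-scheme with $\ln c\le2^{O(\ell)}\,k\prod_{j\ge3}\kappa_j$. As in Section 7, this is at most $(Ck/\ell)^{\ell-1}$.

For the lower bound, the case $k<4\ell$ follows from the paging bound $R_{\det}\ge k\ge2$. Otherwise, use the servers of Section 8. Take $m$ groups of $Q_\ell$ points, with the $n_\ell$ words and the sets $F_z$ from the proof of Lemma 17.

An epoch starts with all words alive and has $n_\ell-1$ steps. In each step, the adversary kills the live word occupied by the algorithm's class $\ell$, or an arbitrary live word if it occupies none. It then makes one pass over all groups and all sets $F_z$ with $z$ dead. At the start of the pass, class $\ell$ misses one of these sets. By Observation 18, the pass costs the algorithm at least $w_\ell$.

The last live word hits every set used in the epoch. So for large $\beta$, the adversary pays at most $(m+1)w_\ell$ per epoch. Since $n_\ell\ge2^m\ge16$, the ratio is at least $(n_\ell-1)/(m+1)\ge n_\ell^{1/4}$. By (3),
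$$\log R_{\det}(k,\ell)\ge\tfrac12(m/2)^{\ell-1}\ge\left(\frac{k}{16\ell}\right)^{\ell-1}.\qquad∎$$

## C Resource Augmentation

This appendix proves Theorem 3. Here $k_j$ is the number of the adversary's servers in class $j$. The proofs do not use phases.

### C.1 The upper bound

As in [GKP23], we maintain a fractional solution by multiplicative updates in the style of [BBN12], and we round it online. We round all classes together with a single threshold. The weights are rounded as in Section 2.

*The fractional solution.* Keep a variable $x_{p,j}\in[0,1]$, initially zero, for each point $p$ and class $j$. Let $\delta=1/(4\ell)$. On a request to $p$, as long as $\sum_jx_{p,j}<1$, raise every $x_{p,j}$ at rate $(x_{p,j}+\delta)/w_j$. Whenever the variables of class $j$ sum to $3k_j/2$, multiply all of them by $9/10$.

Let $T$ be the total time spent raising variables so far. The *mass* $\sum_{p,j}w_jx_{p,j}$ grows at rate at most $5/4$, so at most $5T/4$ mass has been added.

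For an optimal solution, let $\Phi$ be the sum over its servers of
$$w_j\ln\frac{1+\delta}{x_{p,j}+\delta},$$
where $j$ is the server's class and $p$ its position. Each term lies between $0$ and $w_j\ln(4\ell+1)$. Let the optimal solution move first at each request. Then $\Phi$ changes in three ways.

- Offline moves raise $\Phi$ by at most $\ln(4\ell+1)\cdot\mathrm{OPT}$ in total.
- While variables rise, $\Phi$ falls at rate at least $1$, because an offline server stands at the requested point.
- Scaling class $j$ removes mass $0.15\,k_jw_j$. It raises $\Phi$ by at most $k_jw_j\ln(10/9)$, which is less than $0.72$ times the removed mass. So all scalings together raise $\Phi$ by at most $0.9\,T$.

Hence $T\le10\ln(4\ell+1)(\mathrm{OPT}+D_\ell)$. In particular, the processing of every request terminates.

*Rounding.* Define
$$y_{p,j}=4\max\left(0,\ x_{p,j}-\frac{3}{4\ell}\right),\qquad \bar y_{p,j}=\sum_{i\ge j}y_{p,i}.$$
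Draw $\theta$ uniformly from $(0,1]$ once. After the fractional update for each request, cover $p$ with class $j$ if $\bar y_{p,j+1}<\theta\le\bar y_{p,j}$.

The requested point has $\bar y_{p,1}\ge1$, so it is covered. A point assigned to class $j$ has $x_{p,j}>3/(4\ell)$, so $2\ell k_j$ servers of that class suffice.

In one step, $p$ becomes newly assigned to class $j$ with probability at most $|\Delta\bar y_{p,j}|+|\Delta\bar y_{p,j+1}|\le8\sum_{i\ge j}|\Delta x_{p,i}|$. Since $\sum_{j\le i}w_j\le2w_i$, the step has expected cost at most $16\sum_{p,i}w_i|\Delta x_{p,i}|$. The total mass added or removed is at most $5T/2$. The expected cost is therefore at most $40\,T=O(\log\ell)\cdot(\mathrm{OPT}+D_\ell)$. ∎

### C.2 The lower bound

We adapt Meyerson's lower bound for the parking permit problem [Mey05]. Limited capacity takes over the role of the expiry of permits.

Let $M=\lceil2\alpha\ell\rceil$, $k_j=M^{j-1}$, and $w_j=2^{j-1}$. The points are the leaves of a complete $M$-ary tree whose leaves have level $1$ and whose root has level $\ell+1$. A node of level $j\le\ell$ has $k_j$ leaves below it.

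A *visit* to a leaf is a request to it. A visit to any other node consists of *rounds*, each of which visits all children in order. Below the root, the visit ends after each round with probability $1/2$, independently. The input is one visit to the root, with a large fixed number of rounds.

During a visit to a node of level $j\le\ell$, each leaf below it receives $w_j$ requests in expectation. Let $n$ be the expected total number of requests.

*The online cost.* Fix a deterministic algorithm. By postponing moves, we may assume that it moves servers only to the currently requested point. Assign each request to one server that covers it. If a request to $p$ is assigned to a server of class $j$, call it *old* if the server has stood at $p$ since the start of the current round of the level $j+1$ ancestor of $p$. Otherwise call it *new*.

At the start of a round at level $j+1$, class $j$ occupies at most $\alpha k_j$ of the $Mk_j$ leaves involved. All these leaves receive the same expected number of requests in the round. Summing over rounds and classes, the expected number of old requests is at most $\ell\alpha n/M\le n/2$.

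For a new request, the server moved to $p$ during the current visit to the level $j$ ancestor of $p$. At the time of such a move, each ancestor of level $2,\dots,j$ has one further round in expectation. So the expected number of requests to $p$ left in that visit, including the current one, is $1+\sum_{i=2}^jw_{i-1}=w_j$. This equals the cost of the move. Hence the algorithm's expected cost is at least the expected number of new requests, which is at least $n/2$.

*The offline cost.* We serve a visit at level $j$, from any configuration, at expected cost at most $a_jk_jw_j$, where $a_1=1$. For $j\ge2$, look at the number $G$ of rounds in the visit. Either load all $k_j$ leaves into class $j$ or recurse on the children, whichever gives the smaller bound. This gives
$$a_j=\mathbb E\,[\min(1,\ a_{j-1}G/2)]>0.$$
We have $\mathbb E[G]=2$ and $\Pr[G\ge g]\ge2^{-g}$ for all real $g>0$. Taking the minimum saves at least $1$ whenever $G\ge4/a_{j-1}$, so
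$$a_j\le a_{j-1}-2^{-4/a_{j-1}}.$$
Summing over $j$ and using $a_{j-1}\ge a_\ell$, we get $(\ell-1)\,2^{-4/a_\ell}\le1$. That is, $a_\ell\le4/\log(\ell-1)$.

The expected optimum is at most $a_\ell n$. By Yao's principle, every randomized algorithm has ratio at least $1/(2a_\ell)\ge\frac18\log(\ell-1)$. ∎
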